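\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\la}{\leftarrow}
\newcommand{\compl}{^{\wedge}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coim}{coim}
\newcommand{\Topsc}{\mathsf{Top}^{\mathsf{sc}}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\boZ}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conc}[thm]{Conclusion}

\begin{document}

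\title[Quotients of complete modules]
{Quotients of complete modules \\ with linear topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short proof that every abelian group, vector space, or module
with linear topology is an open quotient of a complete, separated one.
 The covering module is a direct sum of open submodules, and it is
complete because a set without countably infinite subsets is finite.
 Then we deduce Positselski's results that complete, separated vector
spaces with linear topology do not form a quasi-abelian category, and
that completed tensor products fail to be exact in the maximal exact
structure on this category.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

 Completeness passes to products and to closed subgroups.
 It does not pass to quotients, and the failure is as bad as it could
be: \emph{every separated abelian group or vector space with linear
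topology is the quotient of a complete, separated one by a closed
subgroup or subspace}.
 This is the theorem on which the counterexamples in Positselski's
paper~\cite{Pos} rest; see~\cite[Theorems~2.5 and~3.1]{Pos}.
 It is used there to show that, in spite of an assertion in~\cite{Beil},
the category of complete, separated vector spaces with linear topology
is not quasi-abelian.
 Our purpose is to give a simpler proof of the theorem, and to derive
this consequence from it directly.

 The subject comes from functional analysis.
 Particular incomplete quotients of complete spaces were found by
K\"othe~\cite{Koeth}; see also~\cite[Problem~20D]{KN}.
 Dierolf~\cite{Die} showed that all topological vector spaces occur as
such quotients.
 That complete locally convex spaces are not a quasi-abelian category
is a result of Prosmans~\cite{Pros}, and a recent study of that category
can be found in~\cite{LW}.
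 For topological abelian groups, the theorem is due to Roelcke and
Dierolf~\cite[Proposition~11.1]{RD}.
 Their construction, reproduced in~\cite[Theorem~4.1.48]{AGM} and
in~\cite[Section~2]{Pos}, is the closest earlier work, and gives
the simplest earlier proof that we know.
 We follow the account of it in~\cite{Pos}.

 That proof covers a separated group $Q$ by a direct sum of copies
of~$Q$, and establishes completeness of the sum in three steps.
 The direct product is shown to be complete in a modification of the box
topology.
 The sum is shown to be closed in the product, by choosing in each
coordinate an open subgroup which misses a given element.
 Finally, one uses completeness of closed subgroups.

 We cover $Q$ instead by \emph{the direct sum of all its open subgroups,
each taken uncountably many times}.
 The summands carry no topology.
 The topology of $Q$ is recorded in the index set, and the basic
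neighborhoods of zero are sums of some of the summands.
 So the discrete quotients are sums of the remaining summands, and
the completion is computed by gluing functions.
 None of the three steps is needed, and neither is the hypothesis that
$Q$ be separated.
 The proof takes three paragraphs and uses nothing beyond the definition
of the completion.
 The absence of nontrivial convergent sequences in the covering group,
which takes a case analysis and an inductive construction
in~\cite[Example~11.2]{Pos}, follows in two sentences.

 The ingredients are familiar.
 Presenting $Q$ by a summation map is the idea of Dierolf and of
Roelcke and Dierolf.
 The sum of the terms of a filtration is the Rees construction.
 Topologies on a free module defined by a filter on the index set appear,
e.~g., in~\cite{GR}.
 Uncountable index sets were used to control finite supports in
projective limits by Higman and Stone~\cite[Section~3]{HS}, and later by
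Bergman~\cite{Berg}.
 We have not seen these ingredients combined into the proof given below.

 The paper is organized as follows.
 Section~\ref{modules-secn} fixes the terminology.
 The theorem is proved in Section~\ref{construction-secn}.
 As the statement of~\cite[Theorem~3.1]{Pos} also names a specific
covering space, we include a short verification for that space, too.
 In Section~\ref{exact-secn} we show that the category of complete,
separated modules is right quasi-abelian but not left semi-abelian,
and find its maximal exact structure.
 Tensor products are the subject of Section~\ref{tensor-secn}.
 The theorems of the last two sections are those
of~\cite[Sections~8, 11, and~13]{Pos}, but no result of~\cite{Pos} is
used in the proofs.
 The pro-objects and the refined exact structures studied in~\cite{Pos}
are not discussed here.

\section{Modules with Linear Topology} \label{modules-secn}

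 We fix a nonzero unital ring $R$, considered without topology.
 The cases treated in~\cite{Pos} are $R=\boZ$ and $R=k$, a field.
 By a \emph{topological module} we mean a left $R$-module with
a translation-invariant topology in which the open submodules are a base
at zero.
 Any nonempty family of submodules closed under pairwise intersections
is a base at zero for a unique such topology.
 The word ``countable'' includes ``finite''.

 The \emph{completion} of a topological module $A$ is the projective
limit of discrete modules
$$
 A\compl=\varprojlim\nolimits_N A/N,
$$
taken over any base of open submodules $N\subset A$.
 One calls $A$ \emph{separated} if the natural map
$\lambda\colon A\rarrow A\compl$ is injective, and \emph{complete} if
it is surjective.
 An \emph{open surjection} is a continuous, open, surjective linear map.
 It identifies its target with the topological quotient of its source by
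its kernel, and the kernel is closed if and only if the target is
separated.

 Section~\ref{construction-secn} needs only these definitions.
 For the categorical consequences we use the following textbook
facts~\cite[Chapters~II and~III]{Bour}.
\begin{itemize}
\item Finite direct sums and closed submodules of complete, separated
modules are complete and separated.
 A complete submodule of a separated module is closed.
\item The module $A\compl$ is complete and separated, $\lambda(A)$ is
dense in it, and the topology of $A$ is the preimage of the topology
of~$A\compl$.
 A continuous linear map from $A$ to a complete, separated module
factors uniquely through~$\lambda$.
\end{itemize}

 Write $\Topsc_R$ for the additive category of complete, separated
modules and continuous linear maps.
 By the facts just listed, its kernels and pullbacks are
the set-theoretic ones with the induced topology, and the cokernel of
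$f\colon\fA\rarrow\fB$ is the map $\fB\rarrow(\fB/f(\fA))\compl$.
 In particular, every cokernel has dense image.

\begin{lem} \label{kernels-cokernels-lemma}
\textup{(a)} The kernels in\/ $\Topsc_R$ are precisely the closed
embeddings. \par
\textup{(b)} The surjective cokernels in\/ $\Topsc_R$ are precisely
the open surjections.
\end{lem}

\begin{proof}
 Part~(a): a kernel is closed.
 For a closed submodule $\fK\subset\fA$, the quotient $\fA/\fK$ is
separated, so $\fK$ is the kernel of $\fA\rarrow(\fA/\fK)\compl$.

 Part~(b): an open surjection is the cokernel of its kernel.
 If the cokernel $\fB\rarrow(\fB/f(\fA))\compl$ is surjective, then
the completion map of $\fB/f(\fA)$ is a surjection whose source has
the preimage topology.
 Such a map is open, and so is the quotient map $\fB\rarrow\fB/f(\fA)$.
\end{proof}

\section{The Direct Sum of Open Submodules} \label{construction-secn}

 The \emph{support} of a family of elements $(a_d)_{d\in D}$ is the set
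of indices~$d$ with $a_d\ne0$.
 Here is the main theorem.

\begin{thm} \label{main-theorem}
 For any topological module $Q$, there exist a complete, separated
topological module\/ $\fA$ and an open surjection\/
$\Sigma\colon\fA\rarrow Q$.
 In particular, a separated topological module is the quotient of
a complete, separated one by a closed submodule.
\end{thm}

\begin{proof}
 Fix an uncountable set~$I$.
 Let $D$ be the set of pairs $d=(U,i)$, where $U\subset Q$ is an open
submodule and $i\in I$.
 Put $Q_d=U$ and $\fA=\bigoplus_{d\in D}Q_d$.
 By a \emph{tail} we mean a subset of $D$ of the form
$$
 T(W,C)=\{\,(U,i)\in D\mid U\subset W,\ i\notin C\,\},
$$
where $W\subset Q$ is an open submodule and $C\subset I$ is countable.
 The intersection of two tails is a tail.
 So the submodules $\fA_T=\bigoplus_{d\in T}Q_d$, for $T$ a tail, are
a base at zero for a topology on~$\fA$.

 Let $\Sigma\colon\fA\rarrow Q$ add up the coordinates.
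 All the summands of $\fA_{T(W,C)}$ are contained in $W$, and $W$ itself
is one of them, as $C\ne I$.
 Thus $\Sigma(\fA_{T(W,C)})=W$.
 This shows at once that $\Sigma$ is continuous, open, and
(take $W=Q$) surjective.

 Observe that
\begin{equation} \label{star} \tag{$*$}
 \text{every countable subset of $D$ is disjoint from some tail,}
\end{equation}
namely from $T(Q,C)$, where $C$ is the projection of the subset to~$I$.
 In particular, the complements of the tails cover~$D$.
 We have $\fA/\fA_T=\bigoplus_{d\notin T}Q_d$, and the transition maps
between these modules forget coordinates.
 Hence an element of $\fA\compl$ is the same thing as a family
$(a_d\in Q_d)_{d\in D}$ whose support has only finitely many points
outside each tail.
 By~\eqref{star}, such a support has no countably infinite subset.
 So it is finite, and $\fA\compl=\fA$.
\end{proof}

\begin{cor} \label{no-sequences-cor}
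 In the module\/ $\fA$ constructed above, any countable set of nonzero
elements is disjoint from some open submodule.
\end{cor}

\begin{proof}
 The union of the supports of these elements is countable, so it is
disjoint from a tail $T$ by~\eqref{star}.
 None of the elements lies in~$\fA_T$.
\end{proof}

\begin{rem}
 The construction is tied to linear topologies, while that of~\cite{RD}
applies to more general topological groups.
 It also gives an uncountable $\fA$ for a nonzero countable $Q$, which
the construction of~\cite{RD} can avoid.
 Neither point plays a role in the applications below.
\end{rem}

 It remains to account for the clause in~\cite[Theorem~3.1]{Pos} which
names the covering space of Roelcke and Dierolf.
 Let $I$ now be any infinite set.
 The \emph{modified coproduct topology} on $Q^{(I)}=\bigoplus_{i\in I}Q$
has a base consisting of the submodules $N=\bigoplus_{i\in I}N_i$, where
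$N_i=0$ for the indices~$i$ in some finite set and $N_i\subset Q$ is
an open submodule for the other indices.
 The next proposition is not used in the sequel.
 The choice of the submodules $N_i$ in its proof is the one made
in~\cite[proofs of Lemmas~1.2 and~2.3]{Pos}; the rest is again a direct
computation of the completion.

\begin{prop}[{\cite[Proposition~11.1]{RD}}] \label{RD-prop}
 If $Q$ is separated and $I$ is infinite, then $Q^{(I)}$ is complete and
separated in the modified coproduct topology, and the summation map\/
$\Sigma\colon Q^{(I)}\rarrow Q$ is an open surjection.
\end{prop}

\begin{proof}
 The submodule $\Sigma(N)$ contains an open $N_i$, and
$\Sigma(W^{(I)})=W$ for every open submodule $W\subset Q$.
 So $\Sigma$ is an open surjection.

 For a fixed~$i$, one has $N_i=0$ for all sufficiently small~$N$.
 Limits commute with products, so $\varprojlim_N\prod_iQ/N_i=Q^I$.
 Therefore the completion $\varprojlim_N\bigoplus_iQ/N_i$ consists of
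those $a\in Q^I$ for which, given any $N$, one has $a_i\in N_i$ for all
but finitely many~$i$.
 As $Q$ is separated, we can choose $N$ with $a_i\notin N_i$ whenever
$a_i\ne0$.
 Thus $a\in Q^{(I)}$.
\end{proof}

\section{Exact Category Structures} \label{exact-secn}

 An additive category with kernels and cokernels is \emph{right
quasi-abelian} if pushouts of kernels are kernels, and \emph{left
quasi-abelian} if pullbacks of cokernels are cokernels.
 It is \emph{quasi-abelian} if it has both properties.
 It is \emph{left semi-abelian} if the canonical morphism
$\coim f\rarrow\im f$ is a monomorphism for every~$f$.

 Consider a class of kernel-cokernel pairs $(i,p)$, closed under
isomorphisms, and call the morphisms $i$ and~$p$ occurring in it
\emph{admissible} monomorphisms and epimorphisms.
 By~\cite[Appendix~A]{Kel}, the class is an exact structure in Quillen's
sense if and only if $0\rarrow0$ is an admissible epimorphism,
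the admissible epimorphisms are closed under compositions and pullbacks,
and the admissible monomorphisms are closed under pushouts.

 The arguments in this section are those of~\cite[Sections~7--8]{Pos},
arranged so as to bypass the general theory of semi-abelian categories
and of maximal exact structures.
 We view $R$ as a discrete module and give $R^\omega$ the product
topology.

\begin{thm} \label{not-quasi-abelian-theorem}
 The category\/ $\Topsc_R$ is neither left quasi-abelian nor left
semi-abelian.
 It has no exact structure in which all closed embeddings are admissible
monomorphisms.
\end{thm}

\begin{proof}
 Let $Q=R^{(\omega)}$ carry the topology induced from $\fC=R^\omega$,
so that $Q\compl=\fC$.
 Take $\Sigma\colon\fA\rarrow Q$ from Theorem~\ref{main-theorem}, and
let $\fK$ be its kernel.
 The cokernel of $\fK\rarrow\fA$ in $\Topsc_R$ is the composition
$p\colon\fA\rarrow Q\rarrow\fC$.
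 Define $x\colon R\rarrow\fC$ by $x(r)=(r,r,\dots)$.
 Then $x(r)\notin Q$ for $r\ne0$, so the morphism
$$
 f\colon\fA\oplus R\rarrow\fC,\qquad f(a,r)=p(a)-x(r),
$$
has kernel $\fK\oplus0$.

 This kernel is the pullback of $p$ along~$x$.
 Its projection to $R$ is zero, and so is not a cokernel.
 Hence $\Topsc_R$ is not left quasi-abelian.
 Moreover, $p$ cannot be an admissible epimorphism in any exact
structure, so $\fK\rarrow\fA$ cannot be an admissible monomorphism.

 Finally, $\coim f=(Q\oplus R)\compl=\fC\oplus R$, and the map
$\coim f\rarrow\fC$ is $(c,r)\longmapsto c-x(r)$.
 It annihilates the nonzero morphism
$(x,\mathrm{id})\colon R\rarrow\fC\oplus R$.
 Since $\im f\rarrow\fC$ is a monomorphism, $\coim f\rarrow\im f$
annihilates it as well, and is not a monomorphism.
\end{proof}

\begin{prop} \label{right-quasi-abelian-prop}
 The category\/ $\Topsc_R$ is right quasi-abelian.
\end{prop}

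\begin{proof}
 Let $\fK\subset\fA$ be a closed submodule and $f\colon\fK\rarrow\fL$
a morphism.
 The pushout is $B\compl$, where
$B=(\fL\oplus\fA)/\{(f(z),-z)\mid z\in\fK\}$.
 Given an open submodule $E\subset\fL$, pick an open submodule
$U\subset\fA$ with $f(U\cap\fK)\subset E$.
 The image of $E\oplus U$ in $B$ is open, and its preimage in $\fL$ is
$E+f(U\cap\fK)=E$.
 So the topology of $\fL$ is the preimage of the topology of $B$, hence
of the topology of~$B\compl$.
 As $\fL$ is separated and complete, $\fL\rarrow B\compl$ is a closed
embedding.
 Now apply Lemma~\ref{kernels-cokernels-lemma}(a).
\end{proof}

\begin{thm} \label{maximal-theorem}
 The pairs $(i,p)$ in which $p$ is an open surjection and $i$ is
a kernel of~$p$ form an exact structure on\/ $\Topsc_R$, and it contains
every other one.
 Its admissible monomorphisms are the closed embeddings with complete
quotient.
\end{thm}

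\begin{proof}
 These are kernel-cokernel pairs by
Lemma~\ref{kernels-cokernels-lemma}(b).
 Identity maps and compositions of open surjections are open surjections.
 Let $p\colon\fA\rarrow\fC$ be an open surjection with kernel
$i\colon\fK\rarrow\fA$.

 The pullback $\fP\subset\fD\oplus\fA$ of $p$ along
$g\colon\fD\rarrow\fC$ maps onto~$\fD$.
 For open submodules $E\subset\fD$ and $U\subset\fA$, the image of
$\fP\cap(E\oplus U)$ in $\fD$ is $E\cap g^{-1}(p(U))$, which is open.
 So $\fP\rarrow\fD$ is an open surjection.

 A pushout $j\colon\fL\rarrow\fB$ of $i$ is a kernel by
Proposition~\ref{right-quasi-abelian-prop}, hence a kernel of its
cokernel.
 That cokernel is a morphism $q\colon\fB\rarrow\fC$ through which
$p$~factors.
 So $q$ is surjective, and open by
Lemma~\ref{kernels-cokernels-lemma}(b).
 This verifies the axioms.

 Now let $p\colon\fA\rarrow\fC$ be an admissible epimorphism in some
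exact structure, and let $c\in\fC$.
 The pullback of $p$ along the map $R\rarrow\fC$, \ $r\longmapsto rc$,
is a cokernel.
 Its image is dense in the discrete module $R$, so it contains~$1$,
which means that $c\in p(\fA)$.
 Thus $p$ is a surjective cokernel, i.~e., an open surjection.

 The last assertion holds because $\fA\rarrow(\fA/\fK)\compl$ is
surjective exactly when $\fA/\fK$ is complete.
\end{proof}

\section{Completed Tensor Products} \label{tensor-secn}

 For $\fU\in\Topsc_R$ and a set $X$, put
$$
 \fU[[X]]=\varprojlim\nolimits_P(\fU/P)^{(X)}\in\Topsc_R,
$$
where $P$ runs over the open submodules of~$\fU$.
 As $\fU=\varprojlim_P\fU/P$, the elements of $\fU[[X]]$ are
the families $(u_x\in\fU)_{x\in X}$ which \emph{converge to zero}, in
the sense that each $P$ contains $u_x$ for all but finitely many~$x$.
 A morphism acts on such families termwise.

\begin{thm} \label{not-exact-theorem}
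 For an infinite set $X$, the functor\/ $\fU\longmapsto\fU[[X]]$ is not
exact in the maximal exact structure on\/ $\Topsc_R$.
\end{thm}

\begin{proof}
 Apply the construction of Theorem~\ref{main-theorem} to the complete
module $\fC=R^\omega$.
 The map $\Sigma\colon\fA\rarrow\fC$ is an admissible epimorphism by
Theorem~\ref{maximal-theorem}.
 Choose distinct elements $x_0$, $x_1$,~\dots\ of~$X$.
 Let $c_{x_n}\in\fC$ be the $n$-th unit vector, and let $c_x=0$ for
the remaining $x\in X$.
 The family $(c_x)$ converges to zero.
 If $\Sigma(a_x)=c_x$ for all~$x$, then the elements $a_{x_n}$ are
nonzero, and by Corollary~\ref{no-sequences-cor} some open submodule
of $\fA$ contains none of them.
 So $(a_x)$ does not converge to zero.
 Hence $\fA[[X]]\rarrow\fC[[X]]$ is not surjective, and is not
an admissible epimorphism.
\end{proof}

 Let $R=k$ be a field.
 We recall two of the tensor products of~\cite[Section~1.1]{Beil}, in
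the notation of~\cite{Pos}.
 The space $\fU\hot^!\fV$ is the completion of $\fU\ot_k\fV$ for
the topology with base $P\ot\fV+\fU\ot S$, where $P\subset\fU$ and
$S\subset\fV$ are open subspaces.
 The space $\fU\hot^\la\fV$ is the completion for the topology in which
a subspace is open if it contains $P\ot\fV$ for some open subspace $P$
and, for each $u\in\fU$, contains $u\ot S_u$ for some open
subspace~$S_u$.

\begin{cor} \label{tensor-cor}
 For a discrete vector space\/ $\fV$ of infinite dimension, neither\/
${-}\hot^!\fV$ nor\/ ${-}\hot^\la\fV$ is exact in the maximal exact
structure on\/ $\Topsc_k$.
\end{cor}

\begin{proof}
 One can take $S=S_u=0$, so both topologies have the base $P\ot\fV$.
 A choice of a basis $X$ in $\fV$ identifies both functors with
$\fU\longmapsto\fU[[X]]$, and Theorem~\ref{not-exact-theorem} applies.
\end{proof}

\begin{conc}
 One construction, the direct sum of open submodules, produces both
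kinds of counterexamples in~\cite{Pos}.
 Applied to $k^{(\omega)}\subset k^\omega$, it gives a cokernel which is
not surjective, so $\Topsc_k$ is not quasi-abelian
(Theorem~\ref{not-quasi-abelian-theorem}).
 Applied to $k^\omega$, it gives an open surjection along which
a zero-convergent sequence cannot be lifted, so two of the completed
tensor products are not exact (Corollary~\ref{tensor-cor}).
 In both cases the reason is the property~\eqref{star} of the index set.
\end{conc}

\end{document}
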